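\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title[Dimensional reduction for every uniform initial condition]{Dimensional reduction in the Abelian sandpile for every uniform initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k \geq 0$, the stabilization of $2d+k$ chips per site on a $d$-dimensional hypercube exhibits exact dimensional reduction once $d$ is large enough, uniformly in the side length. This was conjectured by Bou-Rabee (2022), who proved the case $k=0$. On large cubes a dimension of order $k \log^{C} k$ suffices, which is optimal up to the logarithmic factor.
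\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix an integer $k \geq 0$ and put $2d+k$ chips on each site of a hypercube of side length $N$ in $\Z^d$. A site holding $2d$ or more chips {\it topples} by sending one chip along each incident edge, and chips which leave the cube are lost. After finitely many topplings one reaches a stable {\it sandpile}, which does not depend on the order of the topplings \cite{BTW87, Dha90}.

In simulations, the central cross section of a sandpile is often an almost perfect copy of the sandpile one dimension lower. This phenomenon, {\it dimensional reduction}, was observed by Liu, Kaplan, and Gray \cite{LKG90} and was formulated as a conjecture for the single-source sandpile by Fey, Levine, and Peres \cite{FLP10}; see also \cite{LP10}. It has no linear counterpart. The solution of $\Delta u = -1$ on a cube with zero boundary values strictly decreases whenever a dimension is added.

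Bou-Rabee \cite{Bou22} proved dimensional reduction on the hypercube for $k=0$, at every step of parallel toppling. He conjectured that it occurs for every $k$ in high enough dimensions, and more precisely in all dimensions above $k+1$. His proof relies on a bound for the discrete derivative of the odometer, the function which counts topplings. That bound is proportional to $k+1$, and his argument needs the constant to be one.

In this article we prove that the stable sandpile exhibits dimensional reduction for every $k$, above a dimension which does not depend on $N$. The main step is a regularity theorem. In high dimensions, and within a macroscopic distance of the central cross sections, the factor $k+1$ in the derivative bound can be removed. We obtain this by comparing the odometer with itself in {\it different} dimensions, using the additional coordinates to build barriers.

The scaling limit of the sandpile \cite{PS13} is well understood in the plane \cite{LPS16, LPS17, PS20}, where integrality of the odometer has also recently been used to find exactly flat structures \cite{Kai26, Kal26}. We need no information about scaling limits or patterns, and all of our arguments take place on the lattice.

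\subsection{Main Result}
Let $M = \lceil N/2 \rceil$. We use the coordinates of \cite{Bou22}, in which the cube is
\[
\cC_N^{(d)} = \{M-N+1, \ldots, M\}^d
\]
and $\{x_d = 1\}$ is a central cross section. The parallel toppling odometers $v_t = v_t^{(d,N)}$ vanish outside the cube. Inside it, they and the sandpiles $s_t = s_t^{(d,N)}$ are given by
\begin{equation} \label{eq:parallel}
v_0 = 0, \qquad s_t = 2d + k + \Delta v_t, \qquad v_{t+1} = v_t + 1\{s_t \geq 2d\},
\end{equation}
where $\Delta f(\bx) = \sum_{\by \sim \bx} (f(\by) - f(\bx))$. Both sequences are eventually constant, with limits $v_\infty$ and $s_\infty$. By reflection symmetry, these are determined by their values on $\{1, \ldots, M\}^d$.

\begin{theorem} \label{thm:main}
For every $k \geq 0$ there is $d_0(k)$ such that the following hold for all $d \geq d_0(k)$, all $N \geq 1$, and all $\bx \in \{1, \ldots, M\}^d$.
\begin{enumerate}
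\item Dimensional reduction:
\[
v_\infty^{(d+1,N)}(\bx, 1) = v_\infty^{(d,N)}(\bx)
\]
and, if every coordinate of $\bx$ is at least $2$,
\[
v_\infty^{(d+1,N)}(\bx, 2) = v_\infty^{(d,N)}(\bx).
\]
\item Independence of parity:
\[
v_\infty^{(d,2M-1)}(\bx) = v_\infty^{(d,2M)}(\bx).
\]
\end{enumerate}
Moreover, there is an absolute constant $C$ such that, whenever
\begin{equation} \label{eq:threshold}
\min(d, N) \geq (k+1) \log^C (k+3),
\end{equation}
parts (1) and (2) hold together with the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item Regularity: if $x_i \leq N/\log^C(k+3)$, then
\[
0 \leq v_\infty^{(d,N)}(\bx) - v_\infty^{(d,N)}(\bx + e_i) \leq x_i.
\]
\end{enumerate}
\end{theorem}

Taking Laplacians gives the statement which is seen in pictures. Write $\one_n = (1, \ldots, 1) \in \Z^n$.

\begin{corollary} \label{cor:sandpile}
Suppose that $d \geq d_0(k)$ or that \eqref{eq:threshold} holds. Then, for all $n \geq 1$ and all $\bx \in \{2, \ldots, M\}^d$,
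\[
s_\infty^{(d+n,N)}(\bx, \one_n) = s_\infty^{(d,N)}(\bx) + 2n.
\]
\end{corollary}

Part (1) of Theorem \ref{thm:main} is false when $d = k \geq 1$, for every even $N$ (Proposition \ref{prop:failure}). The dimension in \eqref{eq:threshold} is therefore optimal up to the logarithmic factor. In part (3), the previously known upper bound is $(k+1)x_i$ \cite[Corollary 2.2]{Bou22}, which is attained when $d=1$ and $N$ is even.

The most precise form of Bou-Rabee's conjecture \cite[Problem 1.2]{Bou22} asks for more than we prove. Theorem \ref{thm:main} concerns the terminal state and does not identify the critical dimension. Also, for the finitely many side lengths excluded by \eqref{eq:threshold}, our proof gives no explicit bound on the dimension. The following remains open.

\begin{problem}
Show that one may take $d_0(k) = k+1$ in part (1) of Theorem \ref{thm:main}, and that its first identity holds at every finite time.
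\end{problem}

\subsection{Outline of the proof}
The proof is a {\it downward} induction on the dimension, with $k$ and $N$ fixed.

Section \ref{sec:prelims} contains standard monotonicity properties and our main tool, Lemma \ref{lem:across}, which compares odometers in two different dimensions. Because odometers are integer-valued, its barriers are allowed to have Laplacian equal to one.

In Section \ref{sec:fixed} we start the induction. Dickson's lemma shows that dimensional reduction holds above some dimension $D$, with no control on how $D$ depends on $N$.

In Section \ref{sec:regularity} we prove the derivative bound above dimension $D$, with constants which do not involve $D$. In those dimensions, appending coordinates equal to $1$ does not change the odometer, so Lemma \ref{lem:across} compares the odometer with itself. This allows us to lower the slope in the derivative bound at the cost of shrinking its range by a constant factor. Many appended coordinates reduce a large slope $\lambda$ to $\lambda^{0.999}$, and two reduce any slope $\lambda \geq 2$ to $\lambda-1$. After $O(\log \log k)$ steps the slope is one.

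In Section \ref{sec:reduction} we show that slope one in dimension $d+1$ implies reduction to dimension $d$, provided \eqref{eq:threshold} holds. The $d$-dimensional odometer then inherits slope one, and the induction continues.

\section{Preliminaries} \label{sec:prelims}

\subsection{Notation and conventions}
Set $K = k+1$. By \eqref{eq:parallel}, in every dimension a site of the cube topples at time $t$ exactly when $\Delta v_t \geq 1-K$ there, and $\Delta v_\infty \leq -K$ on the cube.

Until Section \ref{subsec:odd} we take $N = 2M$ and write $\cC^{(d)} = \{1-M, \ldots, M\}^d$ and $v = v_\infty$. The dimension of an odometer is the length of its argument. For example, if $\bz \in \Z^d$ and $y \in \Z$, then $v(\bz, y) = v_\infty^{(d+1,2M)}(\bz,y)$. Inequalities and maxima involving vectors are coordinatewise. The Laplacian of a function is taken in all of its variables, and $\partial \Omega$ is the set of sites outside $\Omega$ with a neighbor in $\Omega$. Logarithms are natural.

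Each $v_t$ is invariant under permutations of the coordinates and under the reflections $x_i \mapsto 1-x_i$, because the rule \eqref{eq:parallel} is. We call such functions {\it symmetric}. For $x \in \Z$ let
\[
\bar x = \max(x, 1-x), \qquad q(x) = \frac{x(x-1)}{2}.
\]
Then $q(x) = q(\bar x)$ is a nonnegative integer, $q(x+1) - q(x) = x$, and $\Delta q = 1$.

\subsection{Least action principle}
A {\it legal sequence} is a sequence of functions $u_t$, vanishing outside the cube, such that $u_0 = 0$, $u_{t+1} - u_t \in \{0,1\}$, and $\Delta u_t \geq 1-K$ wherever $u_{t+1} > u_t$. The sequence $v_t$ is one example. The next lemma is a local form of the least action principle \cite{FLP10}, and it holds for cubes of either parity.

\begin{lemma} \label{lem:least}
Let $(u_t)$ be a legal sequence and let $\Omega$ be a subset of the cube. Suppose $f: \Omega \cup \partial \Omega \to \Z$ satisfies $\Delta f \leq -K$ in $\Omega$. If $u_t \leq f$ on $\partial \Omega$ for all $t$, then $u_t \leq f$ in $\Omega$ for all $t$.
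\end{lemma}

\begin{proof}
The minimum principle gives $f \geq 0 = u_0$. If $u_t \leq f$, with equality at $\bx \in \Omega$, then $\Delta u_t(\bx) \leq \Delta f(\bx) \leq -K$, and so $u_{t+1}(\bx) = u_t(\bx)$. Hence $u_{t+1} \leq f$.
\end{proof}

\subsection{Monotonicity and derivative bounds}
Parts (b) and (c) below are forms of the monotonicity found in \cite{BG07, AS19, Bou22}, and part (e) is a local version of \cite[Corollary 2.2]{Bou22}. We include the short proofs.

\begin{lemma} \label{lem:basic}
The following hold in every dimension.
\begin{enumerate}
\item[(a)] $v(\bx,y) \leq v(\bx)$. Also, $v(\bx) \leq K(q(M+1) - q(x_i))$ for all $i$ and all $\bx$ in the cube.
\item[(b)] $v_t(\bz, y+1) \leq v_t(\bz,y)$ for all $y \geq 0$ and $0 \leq t \leq \infty$.
\item[(c)] $v(\bx + e_i - e_j) \leq v(\bx)$ whenever $i \neq j$ and $x_i \geq x_j$.
\item[(d)] $v(\bx) \leq v(\bx + \xi) + KM \|\xi\|_\infty$ for every integer vector $\xi$.
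\item[(e)] Let $\lambda \geq 0$ and $1 \leq R \leq M$ be integers. If $v(\bz,y) - v(\bz,y+1) \leq \lambda y$ holds for all $\bz \in \Z^d$ when $y = R$, then it holds for all $\bz \in \Z^d$ and $1 \leq y \leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:least} on the whole cube, with $f$ equal to the right-hand side.

(b) We induct on $t$. For $y=0$ there is equality by symmetry. Suppose the claim holds at time $t$ and let $y \geq 1$. It can fail at time $t+1$ only if $v_t(\bz,y+1) = v_t(\bz,y)$ and $(\bz,y+1)$ topples at time $t$. In that case $(\bz,y)$ lies in the cube, and the inductive hypothesis gives $\Delta v_t(\bz,y) \geq \Delta v_t(\bz,y+1)$. So $(\bz,y)$ topples too.

(c) Let $a = x_i - x_j + 1 \geq 1$, and let $\sigma$ be the lattice reflection which replaces the coordinates $(w_i,w_j)$ of $\bw$ by $(w_j + a, w_i - a)$. Let $\Omega$ be the set of $\bw$ in the cube with $w_i - w_j > a$. For such $\bw$, both new coordinates lie between $w_j$ and $w_i$, so $\sigma \Omega$ is contained in the cube. Each point of $\partial \Omega$ is fixed by $\sigma$ or lies outside the cube. Lemma \ref{lem:least} therefore gives $v \leq v \circ \sigma$ in $\Omega$. The point $\bx + e_i - e_j$ lies in $\Omega$ or outside the cube, and $\sigma$ sends it to $\bx$.

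(d) Let $\Omega$ be the set of $\bx$ such that $\bx$ and $\bx + \xi$ both lie in the cube. The claim is trivial if $\bx$ is outside the cube. If $\bx$ is in the cube and $\bx + \xi$ is not, then $\bar x_i \geq M+1 - \|\xi\|_\infty$ for some $i$, and (a) gives $v(\bx) \leq KM\|\xi\|_\infty$. Thus the claim holds outside $\Omega$, and Lemma \ref{lem:least} extends it to $\Omega$.

(e) Apply Lemma \ref{lem:least} with $f(\bz,y) = v(\bz,y+1) + \lambda y$ and $\Omega = \cC^{(d)} \times \{1, \ldots, R-1\}$, noting that $f = v$ when $y=0$.
\end{proof}

\subsection{Comparison across dimensions}
The next lemma compares two odometers which share the coordinates $\bz$. One of them has $m$ further coordinates and the other has only one. Doubling the variables to estimate derivatives is a classical device for elliptic equations \cite{Bra66, IL90}. What matters here is that the two dimensions may differ, that nothing depends on the length of $\bz$, and that the barrier need only satisfy $\Delta c \leq 1$.

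\begin{lemma} \label{lem:across}
Let $d, m \geq 1$ and let $\Omega \subset \Z^m \times \cC^{(1)}$ be finite. Suppose $c: \Omega \cup \partial \Omega \to \Z$ satisfies $c \geq 0$ and $\Delta c \leq 1$ in $\Omega$. If
\begin{equation} \label{eq:across}
v(\bz, \by) \leq v(\bz, x) + c(\by, x) \qquad \mbox{for all $\bz \in \Z^d$}
\end{equation}
holds for every $(\by,x) \in \partial \Omega$, then it holds for every $(\by,x) \in \Omega$.
\end{lemma}

\begin{proof}
On $\Z^d \times (\Omega \cup \partial \Omega)$ define
\[
F_t(\bz,\by,x) = v(\bz,x) + c(\by,x) - v_t(\bz,\by).
\]
Then $F_0 \geq 0$, and $F_t \geq 0$ on $\Z^d \times \partial \Omega$ for all $t$. Suppose that $F_t \geq 0$ everywhere but $F_{t+1}(\bz,\by,x) < 0$ at some point. Keeping $\bz$ and $\by$ fixed, take the largest such $x$.

Then $(\by,x) \in \Omega$, the site $(\bz,\by)$ topples at time $t$, and $F_t(\bz,\by,x) = 0$. In particular $\bz \in \cC^{(d)}$, so $(\bz,x) \in \cC^{(d+1)}$. By the choice of $x$,
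\[
F_t(\bz,\by,x+1) = F_{t+1}(\bz,\by,x+1) + 1 \geq 1.
\]
Since $F_t \geq 0$ at all of the other neighbors,
\[
1 \leq \Delta F_t(\bz,\by,x) = \Delta v(\bz,x) + \Delta c(\by,x) - \Delta v_t(\bz,\by) \leq -K + 1 - (1-K) = 0.
\]
This contradiction shows that $F_t \geq 0$ for all $t$.
\end{proof}

\section{Cubes of fixed side length} \label{sec:fixed}

In this section we show that, for a fixed $M$, dimensional reduction holds in very high dimensions and fails when $d = k$.

\subsection{Very high dimensions}
Dickson's lemma \cite{Dic13} states that every subset of $\Z_{\geq 0}^M$ has finitely many minimal elements in the coordinatewise order.

\begin{prop} \label{prop:dickson}
There is $D(K,M)$ such that, for all $d \geq D(K,M)$ and $\bw \in \{1, \ldots, M\}^d$,
\[
v(\bw, y) = v(\bw) \qquad \mbox{whenever $1 \leq y \leq \min_i w_i$}.
\]
\end{prop}

\begin{proof}
By symmetry $v(\bw) = f(\mathbf{n})$ for a function $f$ on $\Z_{\geq 0}^M \setminus \{0\}$, where $n_j$ is the number of coordinates of $\bw$ equal to $j$. By Lemma \ref{lem:basic}(a), $f$ is nonincreasing in each variable and takes finitely many values. By Dickson's lemma there is an integer $n_*$ which bounds every entry of every minimal element of every sublevel set $\{f \leq a\}$. If $n_j \geq n_*$, then any such minimal element lying below $\mathbf{n} + e_j$ also lies below $\mathbf{n}$. Hence $f(\mathbf{n} + e_j) = f(\mathbf{n})$.

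Let $D(K,M) = M n_*$. If $d \geq D(K,M)$, then $n_j \geq n_*$ for some $j$, and necessarily $j \geq y$. By Lemma \ref{lem:basic}(a) and (b),
\[
v(\bw) \geq v(\bw,y) \geq v(\bw,j) = v(\bw). \qedhere
\]
\end{proof}

\subsection{The critical dimension}
The following extends \cite[Proposition 3.1]{Bou22} from $M=1$ to all $M$. It is used only to show that \eqref{eq:threshold} is nearly optimal.

\begin{prop} \label{prop:failure}
For all $d, M \geq 1$ we have $v(\one_d) - v(\one_d + e_1) = \lceil K/d \rceil$. In particular, if $d = k \geq 1$, then $v(\bw,1) \neq v(\bw)$ for some $\bw \in \{1, \ldots, M\}^d$.
\end{prop}

\begin{proof}
Let $J_t = v_t(\one_d) - v_t(\one_d + e_1)$. By symmetry $\Delta v_t(\one_d) = -d J_t$, so $J_\infty \geq K/d$. If $t$ is the last time at which $\one_d$ topples, then $d J_t \leq K-1$, and hence $J_\infty \leq J_t + 1 \leq \lceil K/d \rceil$. The second claim follows because $\lceil K/k \rceil = 2$ and $\lceil K/(k+1) \rceil = 1$.
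\end{proof}

\section{Odometer regularity in very high dimensions} \label{sec:regularity}

Throughout this section fix any $D \geq D(K,M)$, and let $\bz$ range over $\Z^D$. By Proposition \ref{prop:dickson} and symmetry,
\begin{equation} \label{eq:free}
v(\bz, y, \one_n) = v(\bz, y) \qquad \mbox{for all $y \in \Z$ and $n \geq 1$}.
\end{equation}
For integers $\lambda \geq 1$ and $1 \leq R \leq M$, let $\cP(\lambda,R)$ denote the statement
\[
v(\bz,y) - v(\bz,y+1) \leq \lambda y \qquad \mbox{for all $\bz \in \Z^D$ and $1 \leq y \leq R$}.
\]
Lemma \ref{lem:basic}(a) gives $v(\bz,M) \leq KM$, so $\cP(K,M)$ holds by Lemma \ref{lem:basic}(e). Our goal is to lower the slope from $K$ to one.

\begin{prop} \label{prop:regularity}
There is an absolute constant $C_0$ such that, with $L = \log^{C_0}(K+2)$, the statement $\cP(1, \lfloor M/L \rfloor)$ holds whenever $M \geq 100 K L$.
\end{prop}

We will use $\cP(\lambda,R)$ in the following form, obtained by summing it and applying Lemma \ref{lem:basic}(a). For $\by \in \Z^m$ and any index $i$,
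\begin{equation} \label{eq:summed}
v(\bz,\by) \leq v(\bz,y_i) \leq v(\bz,x) + \lambda \left( q(x) - q(y_i) \right) \qquad \mbox{if $\bar y_i \leq \bar x \leq R$}.
\end{equation}

\subsection{Large slopes}
The barrier in the next proof expresses the fact that one random walk is unlikely to leave an interval before all of $m$ others, even when it has a head start.

\begin{lemma} \label{lem:large}
There is an absolute constant $\lambda_0 \geq 3$ such that, if $\lambda \geq \lambda_0$ and $R \geq \max(100,\lambda)$, then $\cP(\lambda,R)$ implies $\cP(\lfloor \lambda^{0.999} \rfloor, \lfloor R/100 \rfloor)$.
\end{lemma}

\begin{proof}
Set
\[
n = \lceil \tfrac14 \log \lambda \rceil, \qquad m = 8^n, \qquad \rho = \lfloor R/4 \rfloor, \qquad \mu = \lfloor \lambda^{0.999} \rfloor.
\]
Then $1 \leq n \leq R$, $m \leq 8 \lambda^{0.52}$, and $R \leq 5 \rho$.

{\bf Step 1: a random walk estimate.}
Let $\Omega$ be the set of $(\by,x) \in \Z^m \times \Z$ with $\bar x < R$ and $\bar y_i < R$ for all $i$. Consider the continuous-time walk on $\Z^{m+1}$ with generator $\Delta$. Its coordinates are independent, and each one jumps by $+1$ at rate one and by $-1$ at rate one. Let $\tau$ be the exit time from $\Omega$. As functions of the starting point, let $T$ be the mean of $\tau$ and let $h$ be the probability that $\bar x = R$ at time $\tau$. Then $\Delta T = -1$ and $\Delta h = 0$ in $\Omega$. The maximum principle gives $T \leq q(R) - q(x) \leq R^2/2$. We claim that
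\begin{equation} \label{eq:harmonic_measure}
h(\one_m, 2\rho) \leq 3 e^{-n/128} \leq 3 \lambda^{-1/512}.
\end{equation}

Let $\ell = \lceil R/n \rceil$ and $t = 4R^2/n$, so that $n \ell^2 \leq t$. Let $X$ be a one-dimensional walk with the same rates, started at $0$. Its exit time from $(-\ell,\ell)$ has mean $\ell^2/2$. By Markov's inequality and symmetry, $X$ reaches $\ell$ by time $\ell^2$ with probability at least $1/4$. By the strong Markov property, it reaches $n \ell \geq R$ by time $t$ with probability at least $4^{-n}$. Applying this to the first $m$ coordinates gives
\[
\mathbb{P}(\tau > t) \leq (1 - 4^{-n})^m \leq e^{-2^n} \leq e^{-n}.
\]
On the other hand, the last coordinate must move a distance of at least $R/2$ in order to exit. For $0 \leq \theta \leq 1$ we have $\mathbb{E} e^{\theta X_t} = e^{2t(\cosh \theta - 1)} \leq e^{2t\theta^2}$. Doob's inequality with $\theta = R/(8t) = n/(32R)$ gives
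\[
\mathbb{P}\Big( \max_{t' \leq t} |X_{t'}| \geq R/2 \Big) \leq 2 e^{-\theta R/2 + 2 t \theta^2} = 2 e^{-n/128}.
\]
Adding the two bounds proves \eqref{eq:harmonic_measure}.

{\bf Step 2: an oscillation bound.}
Let
\[
c = \lfloor \lambda R^2 h + 2(m+1) T \rfloor \geq 0.
\]
Rounding down increases a Laplacian on $\Z^{m+1}$ by at most $2(m+1)$, so $\Delta c \leq 0$ in $\Omega$. We check \eqref{eq:across} on $\partial \Omega$. If $\bar y_i = R$ for some $i$, then $v(\bz,\by) \leq v(\bz,R) \leq v(\bz,x)$ by Lemma \ref{lem:basic}(a) and (b). If $\bar x = R$, then $c = \lambda R^2$ and \eqref{eq:summed} applies. Lemma \ref{lem:across} and \eqref{eq:free} now give
\begin{equation} \label{eq:oscillation}
v(\bz,1) - v(\bz,2\rho) \leq c(\one_m, 2\rho) \leq \left( 3 \lambda^{1-1/512} + m + 1 \right) R^2 \leq \mu \rho^2.
\end{equation}
The last inequality holds for $\lambda$ above an absolute constant $\lambda_0$, because $1 - 1/512 < 0.999$.

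{\bf Step 3: a derivative bound.}
We apply Lemma \ref{lem:across} again, this time with a single coordinate $y$, to
\[
\Omega' = \{(y,x): 0 < y < x < 2\rho\}, \qquad c'(y,x) = \mu \left( \rho^2 - (2\rho - x) y \right).
\]
The function $c'$ is harmonic, and it is nonnegative for $0 \leq y \leq x \leq 2\rho$. Hence \eqref{eq:across} holds on the part of $\partial \Omega'$ where $y = x$. On the rest of $\partial \Omega'$ we have $y = 0$ or $x = 2\rho$, so $c' = \mu \rho^2$, and \eqref{eq:across} follows from \eqref{eq:oscillation} and Lemma \ref{lem:basic}(b). Evaluating at $(\rho, \rho+1) \in \Omega'$ yields
\[
v(\bz,\rho) - v(\bz,\rho+1) \leq \mu \rho.
\]
By Lemma \ref{lem:basic}(e), $\cP(\mu,\rho)$ holds.
\end{proof}

\subsection{Small slopes}
Rounding loses too much to bring the slope all the way down to one, so we now use exact barriers. The first ingredient says that, for $K=2$, the odometer at the center of a square is macroscopically smaller than the odometer at the center of an interval.

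\begin{lemma} \label{lem:planar}
Let $r \geq 1$ and $S = \{\by \in \Z^2: \bar y_1, \bar y_2 < 2r\}$. There is $W: \Z^2 \to \Z_{\geq 0}$ such that $\Delta W \leq -2$ in $S$ and
\[
W(y,1) \leq 2q(2r) - q(r) - q(y) \qquad \mbox{for $1 \leq y \leq r$}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the terminal odometer on the square $S$ for $K=2$. Define
\[
g(\by) = 2q(2r) - q(r) - q(y_1) - q(y_2), \qquad f(\by) = g(\by) + (y_1 - r)(y_2 - r).
\]
Both functions are integer-valued with Laplacian $-2$. For $0 < y < 2r$, the identities $q(y) = q(r) + r(y-r) + q(y-r)$ and $q(2r) = 2q(r) + r^2$ give
\begin{align*}
f(y,0) &= 2q(2r) - 2q(y) + q(y-r) \geq W(y,0), \\
f(y,2r) &= r^2 - q(y-r) \geq 0 = W(y,2r).
\end{align*}
The first inequality uses Lemma \ref{lem:basic}(a) for $W$. The same inequalities hold with the two coordinates exchanged, so Lemma \ref{lem:least} gives $W \leq f$ on $\{1, \ldots, 2r-1\}^2$.

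Since $f = g$ on the line $y_1 = r$, and since $W$ and $g$ are symmetric, it follows that $W \leq g$ wherever $\max(\bar y_1, \bar y_2) = r$. A second application of Lemma \ref{lem:least} gives $W \leq g$ wherever $\max(\bar y_1, \bar y_2) \leq r$.
\end{proof}

\begin{lemma} \label{lem:small}
If $\lambda \geq 2$ and $R \geq 100$, then $\cP(\lambda,R)$ implies $\cP(\lambda-1, \lfloor R/100 \rfloor)$.
\end{lemma}

\begin{proof}
Let $r = \lfloor R/8 \rfloor$, and let $S$ and $W$ be as in Lemma \ref{lem:planar}.

{\bf Step 1: an improvement at one scale.}
We show that
\begin{equation} \label{eq:improved}
v(\bz,y) - v(\bz,5r) \leq \lambda q(5r) - (\lambda - 1) q(y) - q(r) \qquad \mbox{for $1 \leq y \leq 5r$}.
\end{equation}
For $y \geq r$ this follows from \eqref{eq:summed}, since $q(y) \geq q(r)$. For $y \leq r$ we use Lemma \ref{lem:across} with $m=2$, the set $\Omega = S \times \{2r+1, \ldots, 8r-1\}$, and the barrier
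\[
c(\by,x) = \lambda q(x) + q(x - 5r) + W(\by) - 2q(2r) - (\lambda-2) q(y_1).
\]
In $\Omega$ we have
\[
c \geq \lambda (q(x) - q(2r)) \geq 0, \qquad \Delta c \leq \lambda + 1 - 2 - (\lambda - 2) = 1.
\]

Let $(\by,x) \in \partial \Omega$ and $p = \max(q(y_1), q(y_2))$. Since $\bar y_1, \bar y_2 \leq 2r \leq x \leq R$, \eqref{eq:summed} gives $v(\bz,\by) - v(\bz,x) \leq \lambda(q(x) - p)$. Since $W \geq 0$ and $\lambda \geq 2$,
\[
c(\by,x) - \lambda (q(x) - p) \geq q(x-5r) + 2p - 2q(2r).
\]
The right-hand side is nonnegative. Indeed, either $p = q(2r)$, or else $|x - 5r| = 3r$ and $q(x-5r) \geq q(3r) \geq 2q(2r)$. Thus \eqref{eq:across} holds on $\partial \Omega$, and hence in $\Omega$. For $1 \leq y \leq r$, \eqref{eq:free} and Lemma \ref{lem:planar} now give
\[
v(\bz,y) - v(\bz,5r) \leq c((y,1),5r) \leq \lambda q(5r) - (\lambda-1) q(y) - q(r).
\]

{\bf Step 2: the slope drops by one.}
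Let $a = \lfloor (r-1)/10 \rfloor = \lfloor (R-8)/80 \rfloor$. Then $a \geq \lfloor R/100 \rfloor$ and
\begin{equation} \label{eq:choice_a}
q(5r) - q(5r - a) \leq 5ra \leq q(r).
\end{equation}
We use Lemma \ref{lem:across} with $m=1$ and
\[
\Omega' = \{(y,x): \bar y < x < 5r\}, \qquad c'(y,x) = (\lambda-1) \left( q(x) - q(y) \right) + q\left( \max(x-a,0) \right).
\]
The first term of $c'$ is harmonic and the second has Laplacian $0$ or $1$. Also, $c' \geq 0$ whenever $\bar y \leq x$. At a point of $\partial \Omega'$, either $\bar y = x$ or $x = 5r$. In the first case \eqref{eq:across} holds by symmetry. In the second it follows from \eqref{eq:improved} and \eqref{eq:choice_a}.

Hence \eqref{eq:across} holds in $\Omega'$. For $1 \leq y \leq a$ we have $(y,y+1) \in \Omega'$ and $c'(y,y+1) = (\lambda-1) y$, which proves $\cP(\lambda-1,a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regularity}]
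Start from $\cP(K,M)$. Apply Lemma \ref{lem:large} as long as the slope is at least $\lambda_0$, and then apply Lemma \ref{lem:small} until the slope is one. Each step of the first kind multiplies the logarithm of the slope by at most $0.999$. The total number $j$ of steps therefore satisfies
\[
j \leq 1 + 1000 \log \log (K+2) + \lambda_0.
\]
Since $\log(K+2) \geq \log 3 > 1$, there is an absolute constant $C_0$ with $100^j \leq \log^{C_0}(K+2) = L$. After $i \leq j$ steps the range is $\lfloor M/100^i \rfloor \geq \lfloor M/L \rfloor \geq 100K$, so the hypotheses of both lemmas hold at every step.
\end{proof}

\section{Dimensional reduction} \label{sec:reduction}

Let $L$ be as in Proposition \ref{prop:regularity}. In this section we carry out the downward induction in the range
\begin{equation} \label{eq:range}
M \geq 100 K L^2, \qquad d \geq 20 K L,
\end{equation}
and then treat odd side lengths. Set $R = \lfloor M/L \rfloor$ and
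\[
\phi(\bx) = v(\bx) + \sum_i q(x_i).
\]
In dimension $d+1$, the derivative bound with slope one and range $R$ says precisely that
\begin{equation} \label{eq:monotone}
\mbox{$\phi: \Z^{d+1} \to \Z$ is nondecreasing in each coordinate on $\{0, \ldots, R+1\}$},
\end{equation}
whatever the values of the other coordinates.

\subsection{Regularity implies dimensional reduction}
We first show that a coordinate lying below many others cannot attain the derivative bound over its whole range.

\begin{lemma} \label{lem:strict}
Assume \eqref{eq:range}. If $\bz \in \Z^d$ and $\bz \geq R$, then $\phi(\bz,R) > \phi(\bz,1)$.
\end{lemma}

\begin{proof}
Choose $\xi \in \Z^d$ with $0 \leq \xi \leq \lceil R/d \rceil$ and $\sum_i \xi_i = R-1$. We can pass from $(\bz,R)$ to $(\bz + \xi, 1)$ by moving one unit at a time from the last coordinate to a coordinate which is at least as large. By Lemma \ref{lem:basic}(c) and (d),
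\[
v(\bz,R) \geq v(\bz + \xi, 1) \geq v(\bz,1) - KM \lceil R/d \rceil.
\]
By \eqref{eq:range} we have $M \leq 2LR$ and $R \geq 50KL$. Therefore
\[
KM \lceil R/d \rceil \leq \frac{2KLR^2}{d} + 2KLR \leq \frac{R^2}{10} + \frac{R^2}{25} < q(R). \qedhere
\]
\end{proof}

The next lemma transfers stability from a suitably chosen site of the cube to a cross section. Write $\Delta'$ for the Laplacian in the first $d$ coordinates only.

\begin{lemma} \label{lem:slice}
Assume \eqref{eq:range} and \eqref{eq:monotone}. Let $j \in \{1,2\}$ and $\bw \in \{j, \ldots, M\}^d$, and suppose that $\phi(\bw,j) = \phi(\bw,1)$. Then $\Delta' v(\bw,j) \leq -K$.
\end{lemma}

\begin{proof}
Let $\bw^* = \max(\bw,R)$ and
\[
A = \{ \bx \in \Z^{d+1}: (\bw,j) \leq \bx \leq (\bw^*,R) \mbox{ and } \phi(\bx) = \phi(\bw,1) \}.
\]
This set is contained in the cube and contains $(\bw,j)$. It does not contain $(\bw^*,R)$, because Lemma \ref{lem:strict} and \eqref{eq:monotone} give
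\[
\phi(\bw^*,R) > \phi(\bw^*,1) \geq \phi(\bw,1).
\]
Choose $(\bz,y) \in A$ with the largest coordinate sum. As it differs from $(\bw^*,R)$, one of its coordinates is smaller than $R$. If $y = R$ and $z_i < R$, then $j \leq w_i \leq z_i < R$, so exchanging $y$ and $z_i$ gives another element of $A$ with the same sum. We may therefore assume $y < R$.

By maximality, $(\bz,y+1) \notin A$. Together with \eqref{eq:monotone}, this gives
\[
\phi(\bz,y+1) \geq \phi(\bz,y) + 1, \qquad \phi(\bz,y-1) \geq \phi(\bw,0) = \phi(\bz,y).
\]
The second difference of $\phi$ in the last coordinate is thus at least one at $(\bz,y)$. Hence that of $v$ is nonnegative, and
\[
\Delta' v(\bz,y) \leq \Delta v(\bz,y) \leq -K.
\]

Finally, for each $i \leq d$ we have $(\bw \pm e_i, j) \leq (\bz \pm e_i, y)$, and wherever these two points differ, both of their coordinates lie in $\{0, \ldots, R+1\}$. By \eqref{eq:monotone}, $\phi(\bw \pm e_i, j) \leq \phi(\bz \pm e_i, y)$. Since $\phi(\bw,j) = \phi(\bz,y)$, it follows that $\Delta' \phi(\bw,j) \leq \Delta' \phi(\bz,y)$. Subtracting $d$ from both sides gives $\Delta' v(\bw,j) \leq \Delta' v(\bz,y) \leq -K$.
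\end{proof}

\begin{prop} \label{prop:reduction}
Assume \eqref{eq:range}. Then \eqref{eq:monotone} holds, and
\begin{equation} \label{eq:reduction}
v(\bw, \one_n) = v(\bw) \qquad \mbox{for all $\bw \in \Z^d$ and $n \geq 1$}.
\end{equation}
\end{prop}

\begin{proof}
We use downward induction on $d$. For $d \geq D(K,M)$, the claims follow from Propositions \ref{prop:dickson} and \ref{prop:regularity}, the latter with $D=d$.

Now let $20KL \leq d < D = D(K,M)$, and suppose \eqref{eq:reduction} holds with $d+1$ in place of $d$. Then $v(\bz,y) = v(\bz, \one_{D-d}, y)$ for all $(\bz,y) \in \Z^{d+1}$, so \eqref{eq:monotone} follows from Proposition \ref{prop:regularity}. By Lemma \ref{lem:slice} with $j=1$ and symmetry, the function $v(\cdot,1)$ on $\Z^d$ has Laplacian at most $-K$ throughout $\cC^{(d)}$. Lemma \ref{lem:least} gives $v(\bw) \leq v(\bw,1)$, and Lemma \ref{lem:basic}(a) gives the reverse inequality. Together with the inductive hypothesis, this proves \eqref{eq:reduction}.
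\end{proof}

\subsection{The second layer}
To pass from the odometer to the sandpile we also need the values of $v$ next to the central cross section. For this we use a toppling order borrowed from a much higher dimension. The next lemma does not require \eqref{eq:range}.

\begin{lemma} \label{lem:order}
Suppose \eqref{eq:reduction} holds. Then there is a legal sequence $(u_t)$ of symmetric functions on $\Z^d$, eventually equal to $v$, such that
\begin{equation} \label{eq:order}
u_t(\bw + e_i) = u_t(\bw) \qquad \mbox{whenever $w_i = 1$ and $u_{t+1}(\bw) > u_t(\bw)$}.
\end{equation}
In particular, $u_t(\bw) \leq u_t(\bw + e_i) + 1$ for all $t$ whenever $w_i = 1$.
\end{lemma}

\begin{proof}
Let $n = 2dKq(M+1) + K$ and $u_t(\bw) = v_t(\bw, \one_n)$. By \eqref{eq:reduction}, $u_t = v$ for large $t$. Suppose $u_{t+1}(\bw) > u_t(\bw)$, and set $J = v_t(\bw,\one_n) - v_t(\bw,2,\one_{n-1})$. This is a nonnegative integer by Lemma \ref{lem:basic}(b), and by symmetry
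\[
1 - K \leq \Delta v_t(\bw,\one_n) = \Delta u_t(\bw) - nJ.
\]
Lemma \ref{lem:basic}(a) gives $\Delta u_t \leq 2dKq(M+1)$, so $J=0$ and $\Delta u_t(\bw) \geq 1-K$. Thus $(u_t)$ is legal. If $w_i = 1$, then $J = u_t(\bw) - u_t(\bw + e_i)$ by symmetry, which proves \eqref{eq:order}. The last claim follows from \eqref{eq:order} by induction on $t$.
\end{proof}

\begin{prop} \label{prop:second}
Assume \eqref{eq:range}. Then $v(\bw,2) = v(\bw)$ for all $\bw \in \Z^d$ with $\bw \geq 2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduction} and Lemma \ref{lem:basic}(b), $v(\bw) = v(\bw,1)$ and $v(\bw,1) - v(\bw,2) \in \{0,1\}$. Let $(u_t)$ be as in Lemma \ref{lem:order}. If the claim fails, there is a last time $t$ at which $u_t \leq v(\cdot,2)$ holds on all of $\{\bw \geq 2\}$. Then some $\bw \in \{2, \ldots, M\}^d$ satisfies
\[
u_t(\bw) = v(\bw,2), \qquad u_{t+1}(\bw) = v(\bw,2) + 1 = v(\bw,1).
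\]
In particular $\phi(\bw,2) = \phi(\bw,1)$, so Lemma \ref{lem:slice} gives $\Delta' v(\bw,2) \leq -K$.

We claim that $u_t(\bw') \leq v(\bw',2)$ for every neighbor $\bw'$ of $\bw$. If $\bw' \geq 2$, this holds by the choice of $t$. Otherwise $\bw' = \bw - e_i$ with $w_i = 2$, and Lemma \ref{lem:order} and symmetry give
\[
u_t(\bw') \leq u_t(\bw) + 1 = v(\bw,1) = v(\bw',2).
\]
Hence $\Delta' v(\bw,2) \geq \Delta u_t(\bw) \geq 1-K$, a contradiction.
\end{proof}

\subsection{Odd side lengths} \label{subsec:odd}
We continue to write $v$ for the odometer on the cube of side length $2M$.

\begin{prop} \label{prop:odd}
Suppose \eqref{eq:reduction} holds. Then $v_\infty^{(d,2M-1)} = v$ on $\{1, \ldots, M\}^d$.
\end{prop}

\begin{proof}
For a symmetric function $u$ vanishing outside $\cC_{2M}^{(d)}$, let $\hat u$ be the function which agrees with $u$ on $\{\bw \geq 1\}$ and is invariant under the reflections $w_i \mapsto 2 - w_i$. Then $\hat u$ vanishes outside $\cC_{2M-1}^{(d)}$, and for $\bw \geq 1$,
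\[
\Delta \hat u(\bw) = \Delta u(\bw) - \sum_{i : w_i = 1} \left( u(\bw) - u(\bw + e_i) \right).
\]
By Lemma \ref{lem:basic}(b), $\Delta \hat v \leq -K$ on $\cC_{2M-1}^{(d)}$. Lemma \ref{lem:least} therefore gives $v_\infty^{(d,2M-1)} \leq \hat v$.

Conversely, let $(u_t)$ be as in Lemma \ref{lem:order}. By \eqref{eq:order}, the sum above vanishes for $u = u_t$ wherever $u_{t+1} > u_t$. Hence $(\hat u_t)$ is a legal sequence on $\cC_{2M-1}^{(d)}$, and Lemma \ref{lem:least} gives $\hat v \leq v_\infty^{(d,2M-1)}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:range} holds or that $d \geq D(K,M)$. Either condition persists when $d$ increases. For $N = 2M$, part (1) and \eqref{eq:reduction} follow from Propositions \ref{prop:reduction} and \ref{prop:second} in the first case, and from Proposition \ref{prop:dickson} in the second. Part (2) then follows from Proposition \ref{prop:odd}. Applying part (2) in dimensions $d$ and $d+1$ gives part (1) for $N = 2M-1$. Thus (1) and (2) hold for every $N$ as soon as
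\[
d \geq d_0(k) := \max \Big( \lceil 20KL \rceil, \ \max_{1 \leq M < 100KL^2} D(K,M) \Big).
\]

Since $\log(k+3) \geq \log 3 > 1$, we can choose an absolute constant $C$ with $\log^C(k+3) \geq 200L^2$ for all $k$. Then \eqref{eq:threshold} implies \eqref{eq:range}, and hence parts (1) and (2). It also implies $N/\log^C(k+3) \leq R$. For even $N$, part (3) now follows from Lemma \ref{lem:basic}(b), \eqref{eq:monotone}, and \eqref{eq:reduction}. For odd $N$ it follows from the even case and part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sandpile}]
Apply part (1) of Theorem \ref{thm:main} in dimensions $d, \ldots, d+n-1$. For $\bx \geq 2$, the odometer takes the value $v_\infty^{(d,N)}(\bx)$ at both $(\bx,\one_n)$ and $(\bx,2,\one_{n-1})$. By the symmetries of the cube, its second differences at $(\bx,\one_n)$ in the last $n$ coordinates vanish. Its second differences in the first $d$ coordinates are those of $v_\infty^{(d,N)}$ at $\bx$. The claim follows from \eqref{eq:parallel}.
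\end{proof}

\end{document}
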